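\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbK}{\mathbb K}
\newcommand{\bbT}{\mathbb T}
\newcommand{\cD}{\mathcal D}
\newcommand{\bF}{\mathbf F}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Kolmogorov condition near nondegenerate singularities]{Kolmogorov condition near nondegenerate singularities of arbitrary type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the asymptotics of the Hessian of an integrable Hamiltonian near a non-splitting nondegenerate singularity of any Williamson type. Under two natural conditions on the Hamiltonian, the Kolmogorov condition holds almost everywhere near the singularity. It need not hold everywhere: near a doubly pinched torus it fails along four curves as soon as the eigenvalues pass an explicit threshold. This answers a question of Zung. For analytic systems we also remove the non-splitting hypothesis, and we treat hyperbolic orbits lying in arbitrarily degenerate fibers.
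\end{abstract}

\maketitle

\section{Introduction}

KAM theory (see, e.g., \cite{Arnold}) guarantees that most Liouville tori of an integrable Hamiltonian $H$ survive a small perturbation when the frequencies are independent functions of the actions, that is, when
$$ \cD := \det(\partial^2H/\partial I_i\partial I_j)\neq0 .$$
This is the Kolmogorov condition. Actions are seldom known in closed form, so a practical way to check it is to look near a singular fiber of the momentum map, where their asymptotics can be computed.

Kn\"orrer \cite{Knorrer} obtained in this way that $\cD\ne0$ almost everywhere near hyperbolic fibers of corank at most two. Zung \cite{ZungHyp} proved that $\cD\neq0$ everywhere near a purely hyperbolic non-splitting fiber of any corank. In two degrees of freedom the same is true near a focus-focus fiber with one singular point \cite{ZungFF}, and the asymptotics in that case are due to Rink \cite{Rink} and to Dullin and V\~u Ng\d{o}c \cite{DV}. Zung suggested in \cite{ZungHyp} that such results should extend to all nondegenerate singularities without elliptic components and to many degenerate ones. He singled out focus-focus fibers with several singular points as an open case.

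We treat here all Williamson types, elliptic components included, and any number of singular points. As in \cite{ZungHyp}, we assume that $H$ is hyperbolic transversally to the center manifold and satisfies the Kolmogorov condition along it. Near a non-splitting fiber of a smooth system we prove (Theorem \ref{thm:main}) that
\begin{equation}\label{eq:intro}
\cD=\frac{c\prod_{\rm foc}\rho_b^2\Delta_b+o(1)}
{\prod_{\rm hyp}\rho_b|\ln\rho_b|^3\ \prod_{\rm foc}\rho_b^2|\ln\rho_b|^4},\qquad c\neq0 .
\end{equation}
The index $b$ runs over the hyperbolic and focus-focus components, and $\rho_b$ measures the distance to the corresponding part of the bifurcation diagram. The factor $\rho_b^2\Delta_b$ is an explicit function of the direction of approach, determined by the eigenvalues at the pinch points. Formula (\ref{eq:intro}) contains the leading terms found in \cite{ZungHyp,Rink,DV}.

The function $\Delta_b$ never vanishes identically, and it follows that $\cD\neq0$ almost everywhere, even without analyticity. But $\Delta_b$ can change sign. For a doubly pinched torus with eigenvalues $\pm\alpha_1\pm i\beta_1$ and $\pm\alpha_2\pm i\beta_2$, this happens exactly when
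$$ (\beta_1-\beta_2)^2>4\alpha_1\alpha_2 ,$$
and then $\cD$ vanishes on four curves ending at the singular value (Theorem \ref{thm:double}). We give an example with a quadratic Hamiltonian on $S^2\times S^2$. So the extension suggested by Zung is true in the ``almost everywhere'' form and false in the ``everywhere'' form.

For analytic systems we go further (Theorem \ref{thm:analytic}). The Kolmogorov condition holds almost everywhere near every nondegenerate fiber, splitting or not. Moreover, one nondegenerate orbit without focus-focus components is enough to produce tori with $\cD\ne0$, however degenerate the rest of its fiber may be.

Section \ref{sec:sing} contains the definitions and the precise statements, and Section \ref{sec:actions} describes the singular actions. The three theorems are proved in Sections \ref{sec:main}, \ref{sec:double} and \ref{sec:analytic}.

\section{Nondegenerate singularities}\label{sec:sing}

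Let $\bF=(F_1,\dots,F_n)$ be the momentum map of a smooth integrable system on $(M^{2n},\omega)$, proper as a map to an open subset of $\bbR^n$. Let $H$ be a smooth function commuting with all the $F_i$. A \emph{fiber} is a connected component of a level set of $\bF$, and an \emph{orbit} is an orbit of the Poisson $\bbR^n$-action. An invertible linear change of the actions multiplies $\cD$ by a positive constant. So we may compute $\cD$ with any $n$ independent actions, and on any finite covering.

A singular point is \emph{nondegenerate} if the transversal quadratic parts of the $F_i$ span a Cartan subalgebra. It then has a Williamson type $(k_e,k_h,k_f)$, which counts the elliptic, hyperbolic and focus-focus components. A fiber is nondegenerate if all its singular points are. Such a fiber consists of finitely many orbits, the closure of each orbit contains a compact one, and $k_e$ is constant on the fiber \cite[Section 3]{ZungAL}.

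We use the normal form theorem of Miranda and Zung \cite{MZ}, which extends results of Vey, Eliasson and Ito \cite{Vey,Eliasson,Ito} and holds in both the smooth and the analytic category. Up to a finite covering, the fibration near a compact nondegenerate orbit $O$ of dimension $r$ is symplectomorphic to the one given by the functions $(u,w)$ near $\bbT^r\times\{0\}$ in
$$ T^*\bbT^r\times(\bbR^2)^{k_e}\times\prod_b\bbK_b^2 .$$
Here $u$ consists of the $r$ momenta and the $k_e$ elliptic actions $e_i=(x_i^2+y_i^2)/2$. The index $b$ runs over the \emph{blocks}: $k_h$ hyperbolic blocks, with $\bbK_b=\bbR$, and $k_f$ focus blocks, with $\bbK_b=\bbC$. We put $d_b=\dim_\bbR\bbK_b$. In coordinates $(\xi_b,\eta_b)$ on $\bbK_b^2$ we have $w_b=\xi_b\eta_b$, and for $t\in\bbK_b$ the time-one flow of $\re(tw_b)$ is
\begin{equation}\label{eq:flow}
(\xi_b,\eta_b)\mapsto(e^t\xi_b,e^{-t}\eta_b).
\end{equation}
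For a focus block, $J_b=\im w_b$ has a periodic flow. Linear symplectic changes allow us to replace $w_b$ by $-w_b$ or by $\bar w_b$.

A \emph{sector} at $O$ is obtained by choosing a closed quadrant in each hyperbolic block. On a sector, $\bF$ and $H$ are smooth functions of $(u,w)$, and $(u,w)\mapsto\bF$ is a local diffeomorphism. In the analytic case these functions are analytic and the same for all sectors. We impose two conditions on $H$ at $O$.

\smallskip
1) \emph{Hyperbolicity}: $\partial H/\partial\re w_b\neq0$ on $O$ for every block $b$. Equivalently, the eigenvalues of $H$ in the blocks have non-zero real parts.

2) \emph{Kolmogorov condition on the center manifold} $\{\xi=\eta=0\}$: the number $K=\det(\partial^2H/\partial u_i\partial u_j)|_O$ is not zero. If there are no variables $u$, we put $K=1$.

\smallskip
Neither condition can be omitted, as one sees by taking a product system with $H$ independent of one factor. In the first theorem we also impose a condition on the fiber $N$ of $O$.

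\smallskip
3) $N$ is nondegenerate and \emph{non-splitting}: the local bifurcation diagram at each point of maximal corank coincides with that of a neighborhood of $N$.

\smallskip
Under condition 3), Zung's decomposition theorem \cite[Theorem 7.3]{ZungAL} says that a finite covering of a neighborhood of $N$ is homeomorphic, as a singular fibration, to the product of $\bbT^r\times D^r$, of $k_e$ elliptic discs, and of one factor for each block. We work on this covering. The singular fiber of a hyperbolic factor is a four-valent graph, and that of a focus factor is a torus with one or more pinch points. In both cases we call the singular points \emph{vertices}, and the remaining intervals or cylinders \emph{edges}. An orbit in $N$ is specified by a vertex or an edge in each factor. The decomposition need not be smooth \cite{BI}, and we use it only topologically.

A \emph{chamber} is a connected component of the space of Liouville tori in this neighborhood. There are finitely many. Fix a chamber $C$, a compact orbit $O\subset N$ satisfying 1) and 2), and a sector at $O$ whose regular fibers belong to $C$. Choose the signs so that $w_b>0$ on $C$ for hyperbolic $b$. Then $(u,w)$ identifies $\overline C$ with a neighborhood of the origin in the corner where the $e_i$ and the hyperbolic $w_b$ are nonnegative. The origin, which represents $N$, is denoted by $x$. The functions $u_i$ and $J_b$ are actions on $C$.

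Write the $b$-th part of the linearization of $H(u,w)$ at $x$ as $\epsilon_bv_b$. For a hyperbolic block, $v_b$ is a positive multiple of $w_b$ and $\epsilon_b=\pm1$. For a focus block, $v_b$ is a linear combination of $\re w_b$ and $J_b$, and $\epsilon_b=1$. By condition 1), $(u,J,v)$ are coordinates on $\overline C$. Define $\rho_b$, $\theta_b$ and $L_b$ by
$$ v_b=\rho_b\ \ (\text{hyperbolic}),\qquad (J_b,v_b)=\rho_b(\sin\theta_b,\cos\theta_b)\ \ (\text{focus}),\qquad L_b=-\ln\rho_b .$$

In the $b$-th factor, the fibers of $C$ converge to a closed chain of edges and vertices. For a focus block this is the whole pinched torus. For a hyperbolic block a vertex may occur twice, with different quadrants. Moving the $b$-th vertex of $O$ along this chain gives compact orbits $O_{b1}=O,O_{b2},\dots,O_{bm_b}$, each with a sector. Let $w_{ba}$ be the $b$-th normal form function at $O_{ba}$, regarded as a smooth function on $\overline C$.

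The function $w_{ba}$ vanishes exactly on the fibers which are singular in the $b$-th factor, that is, on $\Sigma_b=\{\rho_b=0\}$. For a focus block we have $\im w_{ba}=\pm J_b$, since both sides are the action of the vanishing cycle. After adjusting signs we therefore have $\im w_{ba}=J_b$ and
\begin{equation}\label{eq:ab}
dv_b=\alpha_{ba}\,d\re w_{ba}+\beta_{ba}\,dJ_b\quad\text{at }x,\qquad\alpha_{ba}>0,
\end{equation}
with the convention $J_b=0$ for hyperbolic blocks. If $O$ is a fixed point and $b$ is a focus block, then $\pm\alpha_{ba}\pm i\beta_{ba}$ are the eigenvalues of $H$ at $O_{ba}$ in that block. Put
$$ \kappa_b=\sum_a\frac1{\alpha_{ba}},\qquad p_{ba}=\frac1{\kappa_b\alpha_{ba}},$$
so that $\sum_ap_{ba}=1$. For a focus block, omitting the index $b$, put $\bar\beta=\sum_ap_a\beta_a$ and
\begin{equation}\label{eq:Delta}
\Delta(J,v)=\frac1{J^2}\left((v-\bar\beta J)\sum_a\frac{p_a\,(v-\beta_aJ)}{(v-\beta_aJ)^2+\alpha_a^2J^2}-1\right).
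\end{equation}
This function is homogeneous of degree $-2$, and we will see that it is analytic outside the origin.

\begin{thm}\label{thm:main}
Consider a smooth integrable system satisfying conditions 1), 2) and 3), with $O$ of any Williamson type. As a point of $C$ tends to $x$,
\begin{equation}\label{eq:main}
\cD=\frac{c\prod_{b\ {\rm focus}}\rho_b^2\Delta_b(J_b,v_b)+o(1)}{\prod_b\rho_b^{d_b}L_b^{d_b+2}},
\end{equation}
where the constant $c$ is a positive multiple of $K\prod_b\epsilon_b$. The error term tends to zero together with all its derivatives in the angles $\theta_b$.
\end{thm}

\begin{cor}\label{cor}
Under the same assumptions, the following hold in $C$ near $x$.

a) The zeros of $\cD$ lie in a finite union of smooth hypersurfaces. In particular, the Kolmogorov condition holds on an open dense set of full measure.

b) If every $\Delta_b$ is everywhere negative, then $\cD$ has no zeros. This is the case if $\beta_{ba}$ does not depend on $a$, for instance if each focus factor has one pinch point.

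c) If some $\Delta_b$ takes a positive value, then $\cD$ has zeros arbitrarily close to $x$. This is the case if $\sum_ap_{ba}\big((\beta_{ba}-\bar\beta_b)^2-\alpha_{ba}^2\big)>0$.
\end{cor}

For two pinch points the alternative can be made explicit.

\begin{thm}\label{thm:double}
Let $n=2$, let $N$ be a focus-focus fiber with two pinch points, and let $H$ satisfy condition 1). Let $J$ generate the circle action near $N$, and write the quadratic part of $H$ at the $a$-th pinch point as $\alpha_a\re w_a+\beta_aJ$ with $\alpha_a>0$.

a) If $(\beta_1-\beta_2)^2<4\alpha_1\alpha_2$, then $\cD<0$ on every Liouville torus near $N$.

b) If $(\beta_1-\beta_2)^2>4\alpha_1\alpha_2$, then the zero set of $\cD$ near $x$ consists of four arcs ending at $x$, and $\cD$ changes sign across each of them.

For the system
\begin{equation}\label{eq:example}
J=z_1+z_2,\qquad H=x_1x_2+y_1y_2+\lambda(z_1^2-z_2^2)
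\end{equation}
on the product of two unit spheres, case a) occurs for $|\lambda|<1/2$ and case b) for $|\lambda|>1/2$.
\end{thm}

Another choice of $H$ replaces $(\alpha_a,\beta_a)$ by $(|s|\alpha_a,s\beta_a+t)$ for some $s\ne0$ and $t$. So the alternative depends only on the Lagrangian fibration.

In the last theorem condition 3) is not assumed.

\begin{thm}\label{thm:analytic}
Let $M$, $\omega$, $\bF$ and $H$ be real analytic.

a) Let $N$ be a nondegenerate fiber whose compact orbits satisfy 1) and 2). Then the Kolmogorov condition holds on an open dense set of full measure in a neighborhood of $N$.

b) Let $O$ be a compact nondegenerate orbit with $k_f=0$ which satisfies 1) and 2). Nothing is assumed about the other points of its fiber. Then every neighborhood of $O$ meets a Liouville torus on which $\cD\neq0$. Hence $\cD\ne0$ almost everywhere in the connected family of tori containing that torus.
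\end{thm}

In b), nondegeneracy of $O$ cannot be replaced by hyperbolicity of $H$ alone. Take $H=|p|^2/2-|q|^2/2+|q|^4$ on $T^*\bbR^3$, with $\bF=(H,|q\times p|^2,(q\times p)_3)$. The origin is a hyperbolic equilibrium, but $H$ depends only on the radial action and on $|q\times p|$, so $\cD\equiv0$.

Three cases are not settled here. When $\Delta_b\le0$ has a zero, we do not decide whether $\cD$ has zeros. We do not know whether Theorem \ref{thm:analytic}~a) holds for smooth systems, or whether b) holds with $k_f>0$.

\section{Asymptotic formula for the singular actions}\label{sec:actions}

We keep the assumptions of Theorem \ref{thm:main}. The next proposition is known for purely hyperbolic fibers \cite{ZungHyp} and for pinched tori \cite{San,PT}; see also \cite{Wacheux}. Its proof is the usual one, by adding up travel times. We give it because we need all types at once, and because the signs of the terms matter.

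\begin{prop}\label{prop:action}
For each block $b$ there is a possibly multivalued action $A_b$ on $C$ such that
\begin{equation}\label{eq:action}
dA_b=-\sum_{a=1}^{m_b}\re(\ln w_{ba}\;dw_{ba})+\chi_b,
\end{equation}
where $\chi_b$ is a smooth 1-form on $\overline C$ near $x$.
\end{prop}

\begin{proof}
A covector $\tau$ at a value of $\bF$ acts on the corresponding level set by the time-one flow $\Phi^\tau$ of $\tau\cdot\bF$. By the action-angle theorem, a smooth 1-form $\tau$ on an open subset of $C$, such that $\Phi^\tau$ fixes a point of each torus, is locally the differential of an action. We construct such a form.

First we dispose of the elliptic components. The functions $e_i$ are the same in all the normal form charts, being the actions of the circles in the elliptic factors. So the maps $\Phi^\tau$, read from one chart to another, commute with the rotations of the variables $x_i+\sqrt{-1}\,y_i$. By Whitney's theorem on even functions \cite{Whitney}, such a map multiplies each of these variables by a smooth function of the $e_j$ and of the non-elliptic variables, and its other components are smooth functions of the same arguments. It is therefore smooth in the polar coordinates $(e_i,\varphi_i)$ up to $e_i=0$. Using polar coordinates, we may treat the elliptic components as regular ones.

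In the chart at $O_{ba}$, fix a small $\delta>0$ and define two smooth sections $\sigma_a^\pm$ over $\overline C$ near $x$ by
$$ \sigma_a^-:\ (\xi_b,\eta_b)=(w_{ba}/\delta,\delta),\qquad \sigma_a^+:\ (\xi_b,\eta_b)=(\delta,w_{ba}/\delta).$$
Here the chosen quadrants are taken to be the positive ones. The remaining coordinates are the same for both sections. The angles are zero. In every other block one coordinate equals $\delta$, and we choose it so that, over $x$, the point lies on the same edge of that factor for all $a$. By (\ref{eq:flow}), the covector
\begin{equation}\label{eq:passage}
\re\big((2\ln\delta-\ln w_{ba})\,dw_{ba}\big)
\end{equation}
takes $\sigma_a^-$ to $\sigma_a^+$ over $C$.

Now consider the flow of the covector $dv_b(x)$ on $N$. By (\ref{eq:flow}) and (\ref{eq:ab}), it moves $\sigma_a^-(x)$ towards the $a$-th vertex and $\sigma_a^+(x)$ away from it. Each edge of the chain, together with the fixed edges in the other factors, is an orbit. It has one of the points $\sigma^\pm_a(x)$ at each end. The flow commutes with the connected group $\bbR^n$, which is transitive on this orbit. So all its trajectories in the orbit approach the same end of the edge in forward time, and likewise in backward time. Hence one end carries a point $\sigma^+$ and the other a point $\sigma^-$. Reversing the cyclic order if necessary, we conclude that $\sigma_a^+(x)$ and $\sigma_{a+1}^-(x)$ lie on the same regular orbit for every $a$ modulo $m_b$.

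By the implicit function theorem there is a 1-form, smooth on $\overline C$ near $x$, which takes $\sigma_a^+$ to $\sigma_{a+1}^-$. The sum of these $m_b$ forms and of the $m_b$ forms (\ref{eq:passage}) takes $\sigma_1^-$ to itself, and it has the shape (\ref{eq:action}).
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We will rescale the Hessian so that it converges to a block diagonal matrix. A rescaling of this kind was used by Rink \cite{Rink} for one pinch point.

Put $s_b=\sqrt{\rho_bL_b}$, and fix the branches of the logarithms by letting each $\theta_b$ range over $[0,2\pi]$. In this section $O(1)$ denotes a quantity which can be written as a smooth function of
$$ \theta\in[0,2\pi]^{k_f}\quad\text{and}\quad(u,\rho_b,1/L_b,s_b)\text{ near }0 .$$
We write $o(1)$ if this function vanishes when the second group of arguments is zero. Such a quantity tends to zero at $x$ together with all its $\theta$-derivatives.

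Let $\ell_{ba}=v_b-\beta_{ba}J_b+i\alpha_{ba}J_b$, so that $\ell_{ba}=v_b$ for a hyperbolic block. By (\ref{eq:ab}), $dw_{ba}=d\ell_{ba}/\alpha_{ba}$ at $x$. Since $w_{ba}$ vanishes on $\Sigma_b$, Hadamard's lemma gives
\begin{equation}\label{eq:w}
w_{ba}=\frac{\ell_{ba}}{\alpha_{ba}}\,(1+o(1)),\qquad\ln w_{ba}=-L_b+O(1).
\end{equation}
Here we used that $\ell_{ba}/\rho_b$ is a nowhere vanishing function of $\theta$. Call the coordinates of the $b$-th block ($v_b$, or $J_b$ and $v_b$) \emph{inner}, and all other coordinates \emph{outer}. A derivative of $w_{ba}$ taken only in outer coordinates vanishes on $\Sigma_b$, so it equals $\rho_bO(1)$.

\subsection*{First derivatives}
From (\ref{eq:action}) and (\ref{eq:w}) we get
\begin{equation}\label{eq:first}
\frac{\partial A_b}{\partial v_{b'}}=\kappa_bL_b\,(\delta_{bb'}+o(1)).
\end{equation}
So the actions $I=(u,J,A)$ are independent near $x$, and
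\begin{equation}\label{eq:jac}
\det\frac{\partial(u,J,A)}{\partial(u,J,v)}=(1+o(1))\prod_b\kappa_bL_b .
\end{equation}
Let $\nu_b=\partial H/\partial A_b$. We have $\sum_b\nu_b\,\partial A_b/\partial v_{b'}=\partial H/\partial v_{b'}=\epsilon_{b'}+o(1)$. By (\ref{eq:first}), this is a linear system for the numbers $\nu_b\kappa_bL_b$ with matrix ${\rm Id}+o(1)$. Hence
\begin{equation}\label{eq:nu}
\nu_b=\frac{\epsilon_b+o(1)}{\kappa_bL_b}.
\end{equation}

\subsection*{Second derivatives}
Let $d^2$ denote the Hessian in the coordinates $(u,J,v)$. By the chain rule, the quadratic form $\sum(\partial^2H/\partial I_i\partial I_j)\,dI_i\,dI_j$ is given in these coordinates by
$$ Q=d^2H-\sum_b\nu_b\,d^2A_b .$$
Differentiating (\ref{eq:action}), we obtain
$$ -d^2A_b=\sum_a\re\Big(\frac{(dw_{ba})^2}{w_{ba}}+\ln w_{ba}\;d^2w_{ba}\Big)+O(1).$$
Define a quadratic form in the inner coordinates by
$$ q_b=\sum_ap_{ba}\re\frac{(d\ell_{ba})^2}{\ell_{ba}} .$$
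The entries of $\rho_bq_b$ depend only on $\theta$. By (\ref{eq:w}) and the remark after it, the entries of $-d^2A_b$ are
$$
\begin{array}{ll}
\rho_b^{-1}\big(\kappa_b\rho_bq_b+o(1)\big)&\text{if both indices are inner,}\\[2pt]
L_b\,O(1)&\text{if exactly one index is inner,}\\[2pt]
O(1)&\text{if both indices are outer.}
\end{array}
$$

Let $S$ be the diagonal matrix with entry $1$ for each $u_i$ and entry $s_b$ for each coordinate of the $b$-th block. By (\ref{eq:nu}), the three kinds of entries of $-\nu_bS(d^2A_b)S$ are respectively
$$ \epsilon_b\rho_bq_b+o(1),\qquad s_bO(1)=o(1),\qquad L_b^{-1}O(1)=o(1).$$
All entries of $S(d^2H)S$ outside the $u$-block are $o(1)$. Therefore
$$ SQS=\Big(\frac{\partial^2H}{\partial u_i\partial u_j}(x)\Big)\oplus\bigoplus_b\epsilon_b\rho_bq_b+o(1).$$
For a hyperbolic block, $\rho_bq_b=(dv_b)^2$. Taking determinants, we find
$$ \det Q\cdot\prod_b(\rho_bL_b)^{d_b}=K\prod_b\epsilon_b\prod_{b\ \rm focus}\rho_b^2\det q_b+o(1).$$
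Now $\cD$ is $\det Q$ divided by the square of (\ref{eq:jac}). This gives (\ref{eq:main}), with $c=K\prod_b\epsilon_b\kappa_b^{-2}$ for our choice of actions, and with $\det q_b$ in place of $\Delta_b$.

It remains to compute $\det q$ for a focus block. It is clearly analytic outside the origin. Let $E=J\partial_J+v\partial_v$. Since $d\ell_a(E)=\ell_a$, we have
$$ q(E,\cdot)=\sum_ap_a\re d\ell_a=dv-\bar\beta\,dJ .$$
The basis $(E,\partial_v)$ has determinant $J$, so
$$ J^2\det q=q(E,E)\,q(\partial_v,\partial_v)-q(E,\partial_v)^2=(v-\bar\beta J)\sum_ap_a\re\frac1{\ell_a}-1 .$$
This is (\ref{eq:Delta}), and Theorem \ref{thm:main} is proved. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
Write the numerator in (\ref{eq:main}) as $G=G_0(\theta)+o(1)$. By (\ref{eq:Delta}),
\begin{equation}\label{eq:neg}
\Delta_b(1,\bar\beta_b)=-1 .
\end{equation}
So the analytic function $G_0$ is not identically zero. By compactness there is an integer $m$ such that, at every $\theta$, some derivative of $G_0$ of order at most $m$ is non-zero. The same then holds for the $\theta$-derivatives of $G$ near $x$. Each zero of $G$ thus lies on one of the hypersurfaces
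$$\{\partial_\theta^\gamma G=0,\ d(\partial_\theta^\gamma G)\neq0\},\qquad|\gamma|<m.$$
This proves a).

In case b), $G_0$ has no zeros, so neither does $G$ near $x$. If all the $\beta_a$ are equal, (\ref{eq:Delta}) becomes $\Delta=-\sum_ap_a\alpha_a^2/|\ell_a|^2<0$.

In case c), $G_0$ takes both signs by (\ref{eq:neg}). So does $G$, as a function of $\theta$, for all small $(u,\rho)$, and hence it has a zero. Finally, the definition of $q$ gives $\Delta(0,1)=\sum_ap_a(\beta_a^2-\alpha_a^2)-\bar\beta^2$, which is the sum in c).
\end{proof}

\section{Proof of Theorem \ref{thm:double}}\label{sec:double}

Here there is one block, and $c>0$ in (\ref{eq:main}). Subtracting $\bar\beta J$ from $H$ changes neither $\cD$ nor $\beta_1-\beta_2$, so we may assume that $\bar\beta=0$. Then
$$ \beta_1=\gamma\alpha_1,\qquad\beta_2=-\gamma\alpha_2,\qquad\text{where}\quad\gamma=\frac{\beta_1-\beta_2}{\alpha_1+\alpha_2}.$$
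Put $s=1+\gamma^2$. We have $v(v-\beta_aJ)-|\ell_a|^2=\beta_aJv-s\alpha_a^2J^2$, so (\ref{eq:Delta}) gives
\begin{align*}
\Delta&=\frac{\alpha_1\alpha_2}{(\alpha_1+\alpha_2)J}\left(\frac{\gamma v-s\alpha_1J}{v^2-2\gamma\alpha_1Jv+s\alpha_1^2J^2}-\frac{\gamma v+s\alpha_2J}{v^2+2\gamma\alpha_2Jv+s\alpha_2^2J^2}\right)\\
&=\alpha_1\alpha_2\,\frac{(\gamma^2-1)v^2+\gamma s(\alpha_2-\alpha_1)Jv-s^2\alpha_1\alpha_2J^2}{|\ell_1|^2|\ell_2|^2}.
\end{align*}
The quadratic form in the numerator has discriminant
$$ s^2\big(\gamma^2(\alpha_1+\alpha_2)^2-4\alpha_1\alpha_2\big)=s^2\big((\beta_1-\beta_2)^2-4\alpha_1\alpha_2\big).$$
If the discriminant is negative, the form is negative definite, and a) follows from (\ref{eq:main}). If it is positive, then $\rho^2\Delta$ has exactly four zeros on the circle, all simple. The numerator in (\ref{eq:main}) converges in the $C^1$ topology as a function of $\theta$. So it has exactly four zeros on every small circle $\rho={\rm const}$. They are simple and depend smoothly on $\rho$. This proves b).

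Consider now the system (\ref{eq:example}), with the standard area forms and cylindrical coordinates $(z_j,\varphi_j)$. The function $J$ generates the simultaneous rotation of the spheres, which preserves $H$. On $\{J=0\}$ we have $H=(1-z_1^2)\cos(\varphi_1-\varphi_2)$. So the fiber $\{J=H=0\}$ consists of the two points $z_1=-z_2=\pm1$ and of two cylinders joining them. The cylinders are regular, because on them $dJ\neq0$, $\partial J/\partial\varphi_1=0$ and $\partial H/\partial\varphi_1\neq0$.

At the two points the symplectic form is $\pm(dx_1\wedge dy_1-dx_2\wedge dy_2)$. The linear system of $x_1x_2+y_1y_2$ has double eigenvalues $\pm1$, and together with the rotation it spans a Cartan subalgebra of focus-focus type. Since $z_1^2-z_2^2=(z_1-z_2)J$, the quadratic part of $H$ is that of $x_1x_2+y_1y_2\pm2\lambda J$. Thus $\alpha_1=\alpha_2=1$ and $\beta_1=-\beta_2=2\lambda$, and the threshold is $|\lambda|=1/2$. \qed

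\smallskip
For $|\lambda|>1/2$, the four arcs in this example are tangent to the two lines $(4\lambda^2-1)H^2=(4\lambda^2+1)^2J^2$.

\section{Proof of Theorem \ref{thm:analytic}}\label{sec:analytic}

In this section everything is real analytic. The proof is an induction which removes one block at a time. The first lemma provides the smaller system. The second one passes from the smaller system to the larger one when the block is hyperbolic.

The normal form functions $(u,w)$ at an orbit $O$ are obtained from $\bF$ by an analytic change of coordinates in $\bbR^n$. After replacing $M$ by the preimage of a small ball, we may therefore regard them as a proper momentum map defined on all of $M$.

\begin{lem}\label{lem:sub}
Let $b$ be a block of a compact nondegenerate orbit $O$. The local submanifold $\{\xi_b=\eta_b=0\}$ extends to a closed, connected, invariant, symplectic analytic submanifold $M'\subset M$. The normal form functions other than $w_b$ form a proper momentum map on $M'$. Near any compact nondegenerate orbit contained in $M'$, the manifold $M'$ is obtained by setting some blocks of the normal form equal to zero.
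\end{lem}

\begin{proof}
Let $X$ be the Hamiltonian vector field of $\re w_b$, let $Z$ be its zero set, and put $d=d_b$. Let $Z'$ be the set of points near which $Z$ is a submanifold of codimension $2d$ along which $DX$ has characteristic polynomial $t^{2n-2d}(t^2-1)^d$. The set $Z'$ contains $O$ and is open in $Z$.

It is also closed. At a limit point $z$ of $Z'$, the operator $DX$ has the same characteristic polynomial, so its rank is at least $2d$. Hence, near $z$, the set $Z$ lies in a connected analytic submanifold $Y$ of codimension $2d$. The set $Z'$ contains a non-empty open subset of $Y$. By analyticity, $X$ vanishes on $Y$ and the characteristic polynomial is constant on $Y$. So $z\in Z'$.

Let $M'$ be the component of $Z'$ containing $O$. Its tangent spaces are the generalized kernels of $DX$, so it is symplectic. It is invariant because the Poisson action preserves $X$. By analyticity, $w_b=0$ on $M'$ and the other normal form functions are independent almost everywhere on $M'$. They commute there because their vector fields are tangent to $M'$. So they form a proper momentum map.

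In the normal form at another compact nondegenerate orbit in $M'$, the field $X$ generates in each block a flow of the form (\ref{eq:flow}), with a rate depending on the first integrals. In view of the characteristic polynomial, the blocks with non-zero rate have total dimension $2d$. They vanish on $Z$, and the last claim follows by comparing dimensions.
\end{proof}

In particular, nondegeneracy and conditions 1) and 2) pass from $M$ to $M'$. Conversely, suppose that 1) holds at $O$, and consider a Liouville torus of $M'$ passing near $O$. It is a compact nondegenerate orbit of $M$ with one block and no elliptic component. It satisfies 1) by continuity. It satisfies 2) exactly when $H|_{M'}$ satisfies the Kolmogorov condition on it. If $M'$ is a point, the latter condition is empty.

\begin{lem}\label{lem:wall}
Let $O$ be a compact nondegenerate orbit of type $(0,1,0)$ satisfying 1) and 2), in an arbitrary fiber. Then each of the four sectors at $O$ meets, arbitrarily close to $O$, Liouville tori on which $\cD\neq0$.
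\end{lem}

No formula like (\ref{eq:action}) is available here, and we use tameness instead. By a theorem of Cluckers and Miller \cite[Theorem 1.3]{CM}, which extends \cite{CLR}, the algebra generated by the globally subanalytic functions and the logarithms of the positive ones is stable under convergent integrals with parameters. Its elements are definable in the o-minimal structure $\bbR_{\rm an,exp}$. We refer to \cite{DM} for the basic properties of definable sets, notably the inequality $\dim(\overline Y\setminus Y)<\dim Y$.

\begin{proof}
Write $H=h(u,w)$ near $O$, and put $h_0(u)=h(u,0)$ and $v=h(u,w)-h_0(u)$. By 1), we can take $\bF=(u,v)$. Changing the sign of $H$ if necessary, we have $v>0$ inside the given sector.

The critical values of $\bF$ form a subanalytic set of dimension at most $n-1$. So the closure of the set of those with $v>0$ meets $\{v=0\}$ in dimension at most $n-2$. Hence there is a box $B\times(0,\varepsilon]$ of regular values, where $B$ is a closed ball as close to $0$ as we wish and $\varepsilon$ is as small as we wish. By 2), we may assume that $\nabla h_0$ is an embedding on $B$.

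Over this box, consider the Liouville tori which meet the sector. Let $T(u,v)$ be the volume of such a torus for the density dual to the Hamiltonian vector fields of $u_1,\dots,u_{n-1},v$. This is the covolume of the period lattice. The $u_i$ are actions, so after a constant rescaling the remaining action $A$ satisfies $\partial_vA=T$. By (\ref{eq:flow}), the part of the torus near $O$ already has volume at least ${\rm const}\cdot|\ln v|$. Thus
\begin{equation}\label{eq:T}
T\to+\infty\quad\text{uniformly as }v\to0 .
\end{equation}
The tori form a relatively compact subanalytic family, being a connected component of the preimage of the box. The density is subanalytic as well. So $T$ and $A=A(u,\varepsilon)-\int_v^\varepsilon T\,dv$ are definable, and so is $R=\partial_uA/T$. Since $H=h_0(u)+v$ on these tori, the frequency map is
$$ \Omega(u,v)=\big(\nabla h_0(u)-R,\ 1/T\big).$$

We claim that, after replacing $B$ by a smaller ball, $R\to0$ uniformly as $v\to0$. The frontier of the graph of $\arctan R_i$ has dimension at most $n-1$, and its fiber over a point $(u,0)$ is an interval. This interval is therefore a point for all $u$ outside a definable set of dimension at most $n-2$. So on a smaller ball every $\arctan R_i$ extends continuously to $v=0$.

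Suppose that one of these boundary values is not identically zero. Up to the sign of $u_i$, we then have $\partial_{u_i}A>\mu\,\partial_vA$ on a smaller box adjacent to $\{v=0\}$, for some $\mu>0$. In that box $A$ increases along both $\partial_v$ and $\partial_{u_i}-\mu\partial_v$. Let $\mathbf e$ be the $i$-th basis vector, and fix an interior point $u$ and a small $t>0$. For all small $v$,
$$ A(u+t\mathbf e,v)\ge A(u,\mu t),\qquad A(u+2t\mathbf e,v)\le A(u+2t\mathbf e,\varepsilon).$$
So $A(u+2t\mathbf e,v)-A(u+t\mathbf e,v)$ is bounded above as $v\to0$. But this difference is at least $\mu t\min_BT(\cdot,v)$, which contradicts (\ref{eq:T}). The claim is proved.

Thus $\Omega$ extends continuously to $B\times[0,\varepsilon]$, with $\Omega(u,0)=(\nabla h_0(u),0)$. The set $\nabla h_0(B)$ contains a ball, say with center $\nu_0$ and radius $3\delta$. Decrease $\varepsilon$ so that $|R|<\delta$. Consider a point $(\nu,t)$ with
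$$ |\nu-\nu_0|<\delta,\qquad0<t<\min\big(\varepsilon,\ \min_B1/T(\cdot,\varepsilon)\big).$$
On the boundary of $B\times[0,\varepsilon]$, the linear homotopy from $\Omega$ to the embedding $(u,v)\mapsto(\nabla h_0(u),v)$ avoids this point. So $\Omega$ has degree $\pm1$ at $(\nu,t)$, and the image of the interior of the box contains an open set. By Sard's theorem the Jacobian of $\Omega$ is not identically zero. Hence neither is $\cD$.
\end{proof}

\subsection*{Proof of b)}
We argue by induction on $k_h$. If $k_h=0$, the $u_i$ are a complete system of actions near $O$, and condition 2) gives the result. Otherwise take a block and the corresponding manifold $M'$. By induction, $M'$ has Liouville tori passing arbitrarily close to $O$ on which $H|_{M'}$ satisfies the Kolmogorov condition. Lemma \ref{lem:wall} applies to each of them, and gives the required tori of $M$. The last assertion follows from the analyticity of $\cD$.

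\subsection*{Proof of a)}
We argue by induction on $n$, the case $n=0$ being empty. Let $O_j$ be the compact orbits in $N$, with normal form neighborhoods $V_j$ and functions $w_{jb}$. If some $O_j$ has no block, then $N=O_j$ and condition 2) gives the result. Otherwise let $M_{jb}$ be the manifolds given by Lemma \ref{lem:sub}. The induction hypothesis applies to the fiber of $M_{jb}$ through $O_j$. After shrinking the $V_j$, we therefore have:

\smallskip
$(*)$ Among the Liouville tori of $M_{jb}$ which meet $V_j$, those which satisfy 1) and 2) as orbits of $M$ form an open dense set.

\smallskip
The union of the orbits meeting $\bigcup_jV_j$ is a neighborhood of $N$. Inside it choose a neighborhood $U$ of $N$ which is a connected component of the preimage of a small ball. All singular points in $U$ are nondegenerate. Let $W$ be a connected component of the union of the Liouville tori in $U$. By analyticity, it suffices to show that $\cD\not\equiv0$ on $W$.

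\smallskip
\emph{Case 1: some $O_j$ has a hyperbolic block.} Let $\Sigma$ be the set of critical values of $\bF|_U$. Let $\Sigma'\subset\Sigma$ consist of the points where $\Sigma$ is not a smooth hypersurface, together with the values at points of corank at least two. It is a closed subanalytic set of dimension at most $n-2$. Let $Y\subset U$ be the union of the preimage of $\Sigma'$ and of the set of elliptic points of corank one. Nondegenerate fibers have dimension at most $n$. So $Y$ is a closed subanalytic set of codimension at least two, and $U\setminus Y$ is connected.

The set $U\setminus Y$ contains hyperbolic points, so it is not contained in $W$. Hence $W$ has a boundary point $z\in U\setminus Y$, which lies on a singular fiber. The closure of the orbit of $z$ contains a compact orbit $O\subset\overline W$, and $O$ has corank one. It is not elliptic, since it would then be the whole fiber and $z$ would lie in $Y$. So $O$ has type $(0,1,0)$.

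Near $\bF(O)$, the set $\Sigma$ is just the hypersurface $\{w=0\}$ of the normal form at $O$. Therefore $W$ contains the interior of one of the sectors at $O$. The orbit $O$ meets some $V_j$, so it is a Liouville torus of some $M_{jb}$. By $(*)$, we may move it slightly within $M_{jb}$ so that it satisfies 1) and 2). Lemma \ref{lem:wall} now shows that $\cD\not\equiv0$ on $W$.

\smallskip
\emph{Case 2: all blocks are focus blocks.} A singular fiber in $U$ is then either an elliptic orbit or lies over one of the codimension two submanifolds $\Sigma_{jb}=\{w_{jb}=0\}$ of the ball. So the union of the singular fibers has codimension at least two, and $W$ contains all the Liouville tori in $U$.

Fix a block $b_0$ of $O_1$. By $(*)$, there is a Liouville torus $O\subset U$ of $M_{1b_0}$ satisfying 1) and 2). Taking it generic, we may assume that each of the finitely many analytic manifolds $\Sigma_{jb}$ which contains $\bF(O)$ coincides with $\Sigma_{1b_0}$ near that point. No point in the fiber of $O$ has an elliptic component, because $k_e$ is constant on the fiber. No point in it has two focus components, because the two corresponding manifolds $\Sigma_{jb}$ would be transversal. So all singular points of this fiber have type $(0,0,1)$ and the same local bifurcation diagram. Thus the fiber satisfies condition 3), and Corollary \ref{cor}~a) shows that $\cD\not\equiv0$ on $W$. \qed

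\begin{thebibliography}{99}
\small

\bibitem{Arnold} V. I. Arnold, Mathematical methods of classical mechanics, Springer-Verlag, 1978.

\bibitem{BI} A. Bolsinov and A. Izosimov, {\it Smooth invariants of focus-focus singularities and obstructions to product decomposition}, J. Symplectic Geom. 17 (2019); arXiv:1706.07456.

\bibitem{CM} R. Cluckers and D. J. Miller, {\it Stability under integration of sums of products of real globally subanalytic functions and their logarithms}, Duke Math. J. 156 (2011), 311--348.

\bibitem{CLR} G. Comte, J.-M. Lion and J.-P. Rolin, {\it Nature log-analytique du volume des sous-analytiques}, Illinois J. Math. 44 (2000), 884--888.

\bibitem{DM} L. van den Dries and C. Miller, {\it Geometric categories and o-minimal structures}, Duke Math. J. 84 (1996), 497--540.

\bibitem{DV} H. Dullin and S. V\~u Ng\d{o}c, {\it Vanishing twist near focus-focus points}, Nonlinearity 17 (2004), 1777--1785.

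\bibitem{Eliasson} L. H. Eliasson, {\it Normal forms for Hamiltonian systems with Poisson commuting integrals---elliptic case}, Comment. Math. Helv. 65 (1990), 4--35; and thesis, Stockholm, 1984.

\bibitem{Ito} H. Ito, {\it Action-angle coordinates at singularities for analytic integrable systems}, Math. Z. 206 (1991), 363--407.

\bibitem{Knorrer} H. Kn\"orrer, {\it Singular fibres of the momentum mapping for integrable Hamiltonian systems}, J. Reine Angew. Math. 355 (1985), 67--107.

\bibitem{MZ} E. Miranda and N. T. Zung, {\it Equivariant normal form for nondegenerate singular orbits of integrable Hamiltonian systems}, Ann. Sci. \'Ecole Norm. Sup. 37 (2004), 819--839.

\bibitem{PT} \'A. Pelayo and X. Tang, {\it V\~u Ng\d{o}c's conjecture on focus-focus singular fibers with multiple pinched points}, arXiv:1803.00998.

\bibitem{Rink} B. Rink, {\it A Cantor set of tori with monodromy near a focus-focus singularity}, Nonlinearity 17 (2004), 347--356.

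\bibitem{Vey} J. Vey, {\it Sur certains syst\`emes dynamiques s\'eparables}, Amer. J. Math. 100 (1978), 591--614.

\bibitem{San} S. V\~u Ng\d{o}c, {\it On semi-global invariants for focus-focus singularities}, Topology 42 (2003), 365--380.

\bibitem{Wacheux} C. Wacheux, {\it Asymptotics of action variables near semi-toric singularities}, arXiv:1412.2414.

\bibitem{Whitney} H. Whitney, {\it Differentiable even functions}, Duke Math. J. 10 (1943), 159--160.

\bibitem{ZungAL} N. T. Zung, {\it Symplectic topology of integrable Hamiltonian systems, I: Arnold--Liouville with singularities}, Compositio Math. 101 (1996), 179--215.

\bibitem{ZungFF} N. T. Zung, {\it Kolmogorov condition for integrable systems with focus-focus singularities}, Phys. Lett. A 215 (1996), 40--44.

\bibitem{ZungHyp} N. T. Zung, {\it Kolmogorov condition near hyperbolic singularities of integrable Hamiltonian systems}, Regul. Chaotic Dyn. 12 (2007), 680--688.

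\end{thebibliography}
\end{document}
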